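\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{maincoro}{Main Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extra automorphisms for arbitrary lattices]{Extra automorphisms of prime order orbifolds of arbitrary lattice vertex operator algebras}
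\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Shimakura determined when the orbifold of a lattice vertex operator algebra by a lift of an isometry of odd prime order has extra automorphisms, assuming that the lattice has no roots and the isometry has no fixed points. We remove both assumptions. For fixed-point free isometries, exactly ten lattices with roots must be added to Construction B and the two exceptional coinvariant lattices of the Leech lattice, and we compute the index of the induced automorphisms in the full automorphism group. We then give a criterion, in terms of lattices, for every automorphism of prime order of every lattice vertex operator algebra. For arbitrary order, we show that extra automorphisms are accounted for by inclusions of lattice vertex operator algebras and finitely many exceptional coinvariant lattices.
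\end{abstract}

\maketitle

\section{Introduction}
A vertex operator algebra (VOA) can gain symmetry when one passes to fixed points. If $\sigma$ is an automorphism of finite order of a VOA $V$, then the normalizer of $\la\sigma\ra$ acts on the orbifold $V^\sigma$. An automorphism of $V^\sigma$ that does not come from the normalizer is called \emph{extra}. The classical example is the triality used in the construction of the Monster in \cite{FLM}. We ask when extra automorphisms exist if $V$ is the VOA $V_L$ of a positive-definite even lattice $L$.

Let $\hat g$ be a lift of an isometry $g$ of $L$. For $g=-1$ the answer is due to Shimakura \cite{Sh04,Sh06}: $L$ must come from Construction B or be $E_8$. Lam and Shimakura \cite{LS} treated odd prime order $p$ under two hypotheses, that $L$ is rootless and that $g$ is fixed-point free. Their answer consists of a version of Construction B over $\Z_p$ and two coinvariant lattices of the Leech lattice $\Lambda$. Chen and Lam \cite{CL} went on to isometries whose non-trivial powers are all fixed-point free, again for rootless lattices. The full automorphism groups have been computed for several coinvariant lattices of $\Lambda$; see \cite{CLS,Ko} and the references there.

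The two hypotheses say exactly that $(V_L^{\hat g})_1=0$. In this article we drop both of them.

We say that $(L,g)$ is \emph{of type B} if $L=L_B(C)$ and $g=g_{\Delta,e}$ are given by the Construction B of \cite{LS}, which we recall in Section \ref{S:B}. Here $C$ is a code of length $t$ over $\Z_p$ and $\Delta$ is a base of $A_{p-1}^t$; the lattice $L$ may have roots. A \emph{Leech pair} consists of the coinvariant lattice $\Lambda_{pX}$ of an element $\gamma\in O(\Lambda)$ of class
\[
pX\in\{2A,-2A,3B,3C,5B,5C,7B,11A,23A\},
\]
named as in \cite{LS}, and a generator of $\la\gamma\ra$. We write $(A_2^6)^+$, $(A_2^9)^+$, $(A_4^4)^+$, $(A_4^5)^+$, $(A_6^3)^+$ for the overlattices of the indicated root lattices whose glue codes are, in this order, $\la111111\ra$, the affine functions on $\Z_3^2$, $\la1122\ra$, the affine functions on $\Z_5$, and $\la123\ra$. We write $(E_6^3)^+$ for the even overlattice of $E_6^3$ of index $3$.

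\begin{maintheorem}\label{MT1}
Let $L$ be any even lattice and let $g$ be a fixed-point free isometry of $L$ of odd prime order $p$.
\begin{enumerate}[{\rm (1)}]
\item $V_L^{\hat g}$ has extra automorphisms if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $(L,g)$ is of type B;
\item $(L,g)$ is a Leech pair of class $11A$ or $23A$;
\item $p=3$ and $L$ is $E_6$, $E_6^2$ or $(E_6^3)^+$;
\item $p=5$ and $L$ is $A_4$, $E_8$, $E_8^2$ or $(A_4^5)^+$;
\item $p=7$ and $L$ is $A_6$ or $(A_6^3)^+$;
\item $p=11$ and $L$ is $A_{10}$.
\end{enumerate}
\item For the $22$ entries of Table \ref{T}, the index of $N_{\Aut(V_L)}(\la\hat g\ra)/\la\hat g\ra$ in $\Aut(V_L^{\hat g})$ is the number in brackets. For every other pair it is $1$ or $p+1$, or it is $p^2+p+1$ with $p\in\{3,5\}$; its value is given by \eqref{E:index}.
\end{enumerate}
\end{maintheorem}

\begin{table}[ht]
\caption{The exceptional pairs. The rank is $t(p-1)$ and the number of roots is $pt(p^j-1)$. The entries with $j=0$ are Leech pairs; for $j>0$, $g$ is any fixed-point free isometry of order $p$.}\label{T}
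\begin{tabular}{|c|c||l|l|l|}\hline
$p$&$t$&$j=0$&$j=1$&$j=2$\\\hline\hline
3&3&&$A_2^3$ [40]&$E_6$ [4]\\
3&6&$\Lambda_{3B}$ [1066]&$(A_2^6)^+$ [112]&$E_6^2$ [10]\\
3&9&$\Lambda_{3C}$ [364]&$(A_2^9)^+$ [40]&$(E_6^3)^+$ [4]\\\hline
5&1&&$A_4$ [6]&\\
5&2&&$A_4^2$ [36]&$E_8$ [2]\\
5&4&$\Lambda_{5B}$ [806]&$(A_4^4)^+$ [36]&$E_8^2$ [2]\\
5&5&$\Lambda_{5C}$ [156]&$(A_4^5)^+$ [6]&\\\hline
7&1&&$A_6$ [8]&\\
7&3&$\Lambda_{7B}$ [400]&$(A_6^3)^+$ [8]&\\\hline
11&1&&$A_{10}$ [12]&\\
11&2&$\Lambda_{11A}$ [122]&&\\\hline
23&1&$\Lambda_{23A}$ [24]&&\\\hline
\end{tabular}
\end{table}

Now let $\sigma$ be any automorphism of $V_L$ of finite order. After conjugation, $\sigma$ induces an isometry $g$ of $L$ whose coinvariant lattice $L_g$ is rootless, and it acts on the vectors $e^\alpha$, $\alpha\in L^g$, by a character $\eta$. The triple $(L,g,\eta)$ classifies $(V_L,\la\sigma\ra)$ (Lemma \ref{L:split}). We call it the \emph{triple} of $\sigma$, and we call $(L_g,g)$ the \emph{core} of $\sigma$. Definition \ref{D:frame} gives a family of triples $B(u,h)$, obtained by shifting Construction B by two vectors $u,h$ fixed by $g$. Let $P$ be the orthogonal projection of $L$ to $\Q\otimes L^g$.

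\begin{maintheorem}\label{MT2}
Let $L$ be any even lattice and let $\sigma$ be any automorphism of $V_L$ of prime order, with triple $(L,g,\eta)$. Then $V_L^\sigma$ has extra automorphisms if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $g=1$, and some isometry of $\ker\eta$ does not preserve $L$.
\item $g\ne1$, $\eta=1$, and the core is of type B for a base $\Delta\subset L^*$.
\item $g\neq1$, $\eta\ne1$, and $(L,g,\eta)$ is equivalent to both $B(u,h)$ and $B(h,-u)$, for some frame and some $u,h$.
\item $\eta=1$ and the core is a Leech pair. If its class is $-2A$ and $L$ projects onto $L_g^*$, we also require that some isometry of $P$ preserving $L^g$ acts on $P/L^g\cong L_g^*/L_g$ by an element outside $\Omega_8^+(2)$.
\end{enumerate}
\end{maintheorem}

Standard lifts have $\eta=1$, so we obtain the following.

\begin{maincoro}
Let $L$ be a rootless even lattice and let $\hat g$ be a standard lift of any isometry $g$ of odd prime order. Then $V_L^{\hat g}$ has extra automorphisms if and only if $(L_g,g)$ is a Leech pair or is of type B for a base $\Delta\subset L^*$.
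\end{maincoro}

For composite order we do not obtain an explicit criterion. We do prove, with no hypothesis on $L$ or $\sigma$, that only finitely many cores are exceptional. For $\tau\in\Aut(V_L^\sigma)$, let $V_L\circ\tau$ be $V_L$ regarded as an extension of $V_L^\sigma$ through $\tau$.

\begin{maintheorem}\label{MT3}
There is a finite set $\cE$ of pairs $(K,g)$ with the following property. Let $L$ be an even lattice, let $\sigma\in\Aut(V_L)$ have finite order, and let $\tau\in\Aut(V_L^\sigma)$. Then there is a chain
\[
V_L=U^0,\ U^1,\ \dots,\ U^k=V_L\circ\tau
\]
of lattice VOAs, all simple current extensions of $V_L^\sigma$, such that $U^i\subset U^{i+1}$ or $U^i\supset U^{i+1}$ for all but at most one $i$. For the remaining $i$, the VOAs $U^i$ and $U^{i+1}$ have a common cyclic orbifold $(U^i)^f$, and the core of $f$ belongs to $\cE$.
\end{maintheorem}

As in \cite{Sh04,Sh06,LS}, we study the orbit of the eigenspaces of $\hat g$ among the simple current modules. Two observations make this possible when there are roots. First, inner automorphisms act on the simple currents as transvections, and this forces the orbit to be a projective space or a whole quadric. Second, Construction B is the case of equality in an inequality between numbers of roots (Lemma \ref{L:count}); this extends Shimakura's characterization \cite[Theorem 2.2]{Sh06} from $p=2$ to all primes. Fixed points are handled through the commutant of a Cartan subalgebra, as was done for holomorphic VOAs in \cite{Ho,BLS}. We use the rootless classification of \cite{LS} and do not reprove it.

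Section 2 collects the preliminaries. Section 3 studies the orbit, and Section 4 characterizes Construction B. Sections 5 and 6 treat the untwisted and the twisted case of Main Theorem \ref{MT1}. Main Theorems \ref{MT2} and \ref{MT3} are proved in Sections 7 and 8.

\medskip
\begin{center}
{\bf Notations}\\[2pt]
\begin{small}
\begin{tabular}{ll}
$L^*$, $\D(L)$& the dual lattice and the discriminant form $L^*/L$.\\
$L^g$, $L_g$& the sublattice fixed by $g$ and its orthogonal complement in $L$.\\
$S(2)$& the set of roots (vectors of norm $2$) in a set $S$.\\
$\h$, $\sigma_x$& $\h=\C\otimes L\subset (V_L)_1$, and $\sigma_x=\exp(2\pi\sqrt{-1}x_{(0)})$ for $x\in\h$.\\
$M(i)$& the eigenspace of $\sigma$ on $M$ for $\exp(2\pi\sqrt{-1}i/|\sigma|)$.\\
$\cS(W)$& the group of simple current $W$-modules, written additively.\\
$W_I$& the extension of $W$ by an isotropic subgroup $I$ of $\cS(W)$.
\end{tabular}
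\end{small}
\end{center}

\section{Preliminaries}
\subsection{Simple current extensions}
Let $W$ be a cyclic orbifold of a lattice VOA, or a tensor product of such orbifolds. Then $W$ is rational and $C_2$-cofinite \cite{CM,Mi}. The irreducible modules of a cyclic orbifold all occur in twisted modules \cite{DRX}, so every irreducible $W$-module other than $W$ has positive conformal weight. The conformal weight modulo $\Z$ is a quadratic form $q$ on $\cS(W)$. We denote its bilinear form by $b$, and $\perp$ refers to $b$. The group $\Aut(W)$ acts on $\cS(W)$, preserving $q$ and graded dimensions.

If $q$ vanishes on a subgroup $I$, then $W_I=\bigoplus_{M\in I}M$ is a simple VOA, unique up to isomorphism, and $I^\perp/I\subset\cS(W_I)$ (see \cite{EMS,YY}). We use two further facts.
\begin{enumerate}[(S1)]
\item An automorphism $\tau$ of $W$ extends to an isomorphism $W_I\to W_{I'}$ if and only if $\tau I=I'$. The extension is unique up to a character of $I$ \cite{Sh04,Sh07}.
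\item We have $\cS(V_L)=\D(L)$, and $\Aut(V_L)$ induces the same group on it as $O(L)$ does. The simple current extensions of $V_L$ are the VOAs of the even overlattices of $L$ \cite{Do,DN}.
\end{enumerate}
If $W=V_L^\sigma$, then $V_L=W_I$ for the cyclic group $I$ of eigenspaces of $\sigma$. By (S1), $\tau$ is extra if and only if $\tau I\ne I$.

\subsection{Automorphisms of lattice VOAs}
An automorphism $\sigma$ of $V_L$ preserving $\h$ induces an isometry $g$ of $L$. Every isometry arises in this way, and $g=1$ if and only if $\sigma=\sigma_x$ for some $x\in\h$ \cite{DN}. Define a character $\eta$ of $L^g$ by $\sigma e^\alpha=\eta(\alpha)e^\alpha$. We say that $\sigma$ is \emph{in normal position} if it preserves $\h$ and $L_g$ is rootless. Two triples $(L,g,\eta)$ and $(L',g',\eta')$ are \emph{equivalent} if some isometry $L\to L'$ carries $(g,\eta)$ to a generator of the cyclic group $\la(g',\eta')\ra$. The next lemma is standard (cf.\ \cite{HM}).

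\begin{lemma}\label{L:split}
Let $\sigma\in\Aut(V_L)$ have finite order.
\begin{enumerate}[{\rm (1)}]
\item Let $\ft$ be a Cartan subalgebra of $(V_L^\sigma)_1$. After conjugation, $\sigma$ is in normal position and $\ft=\h^g$. Conversely, if $\sigma$ is in normal position, then $\h^g$ is a Cartan subalgebra of $(V_L^\sigma)_1$.
\item Two automorphisms that preserve $\h$ and have the same $g$ and $\eta$ are conjugate by some $\sigma_x$ with $x\in\C\otimes L_g$.
\item For automorphisms in normal position, the pairs $(V_L,\la\sigma\ra)$ are isomorphic if and only if their triples are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
The centralizer $\mathfrak z$ of $\ft$ in $(V_L)_1$ is reductive, and $\sigma$ fixes no non-zero vector of $[\mathfrak z,\mathfrak z]$. So $\mathfrak z$ is abelian \cite{BM}, and it is conjugate to $\h$. Moreover, the centralizer of $\h^g$ equals $\h$ exactly when $L_g$ is rootless. This proves (1).

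In (2), the automorphisms differ by $\sigma_y$ with $(y|L^g)\subset\Z$. Since $L^g$ is primitive, we may change $y$ by an element of $L^*$ so that $y\perp L^g$. Then $y=(1-g)x$ with $x\in\C\otimes L_g$, and $\sigma_x\sigma\sigma_x^{-1}=\sigma_y\sigma$. Part (3) follows from (1), (2) and the conjugacy of the Cartan subalgebras of $(V_L^\sigma)_1$.
\end{proof}

\section{Simple current $V_L^{\hat g}$-modules and their conjugates}\label{S:orbit}
Let $L$ be an even lattice of rank $m=t(p-1)$ with a fixed-point free isometry $g$ of prime order $p$. Put $W=V_L^{\hat g}$ and $\cS=\cS(W)$. A \emph{line} is a subgroup of $\cS$ of order $p$. Let $J=V_L(1)$ and $\ell_0=\la J\ra$, and let $\cO$ be the orbit of $\ell_0$ under $\Aut(W)$. The index in Main Theorem \ref{MT1} is $|\cO|$.

The following facts are in \cite[Sections 3 and 7.1]{LS} and \cite{La}. They hold whether or not $L$ has roots.
\begin{enumerate}[(M1)]
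\item The subgroup $J^\perp$ consists of the simple currents of untwisted type. These are the $V_{\lambda+L}(i)$ with $\lambda+L\in\D(L)^g$. Thus $J^\perp/\ell_0\cong\D(L)^g$, which is an elementary abelian $p$-group.
\item Simple currents of twisted type exist if and only if $(1-g)L^*\subset L$. In this case $b$ is non-degenerate and $|\D(L)|=p^{t-2s}$ for an integer $s\ge0$. For $0<i<p$, every irreducible $\hat g^i$-twisted module then has graded dimension
\[
p^s x^{\varepsilon}\prod_{n>0,\ p\nmid n}(1-x^{n/p})^{-t},\qquad \varepsilon=\frac{t(p^2-1)}{24p}.
\]
Its $p$ irreducible $W$-submodules are distinguished by their weights modulo $\Z$.
\item For $\mu\in L^*$, the automorphism $\sigma_{(1-g)^{-1}\mu}$ commutes with $\hat g$. It sends $V_{\lambda+L}(i)$ to $V_{\lambda+L}(i\pm p(\mu|\lambda))$, with a sign that depends only on conventions.
\end{enumerate}
Since $\la g\ra$ acts freely on non-zero vectors, we have
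\begin{equation}\label{E:dim}
\dim V_L(i)_1=t+\frac{|L(2)|}p\ \ (i\ne0),\qquad \dim V_{\lambda+L}(i)_1=\frac{|(\lambda+L)(2)|}p\ \ (\lambda\notin L).
\end{equation}

\begin{lemma}\label{L:trans}
Let $\ell\in\cO$.
\begin{enumerate}[{\rm (1)}]
\item The group $\ell^\perp/\ell$ is elementary abelian. For every homomorphism $\kappa:\ell^\perp/\ell\to\ell$, some automorphism of $W$ acts on $\ell^\perp$ by $x\mapsto x+\kappa(x)$.
\item If $\ell'\in\cO$ is orthogonal to $\ell$, then every line in $\ell+\ell'$ belongs to $\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\ell=\ell_0$. Every character of $\D(L)^g$ is given by an element of $L^*$, so (1) follows from (M1) and (M3). Applying these automorphisms to $\ell'$ gives (2).
\end{proof}

There are two cases, which exclude each other:
\begin{enumerate}[(I)]
\item every member of $\cO$ lies in $J^\perp$;
\item some member of $\cO$ is of twisted type.
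\end{enumerate}

\begin{proposition}\label{P:quadric}
Assume that $p$ is odd and that Case (II) holds. Then $\cS\cong\D(L)\perp H$ is a non-degenerate quadratic space over $\F_p$, where $H$ is a hyperbolic plane. The set $\cO$ consists of all its singular lines, and all Siegel transformations of $\cS$ are induced by $\Aut(W)$.
\end{proposition}
\begin{proof}
The line $\ell_0$ and a twisted member of $\cO$ span a hyperbolic plane $H$, and $H^\perp\cong J^\perp/\ell_0\cong\D(L)$. Rescale $q$ and $b$ so that they take values in $\F_p$. The Siegel transformations centered at a singular vector $v$ are the isometries
\begin{equation}\label{E:Siegel}
x\mapsto x+b(x,v)w-b(x,w)v-q(w)b(x,v)v,\qquad w\in v^\perp .
\end{equation}
They are transitive on the singular lines that are not orthogonal to $v$. An isometry of $\cS$ is determined by its restriction to $v^\perp$. So Lemma \ref{L:trans} shows that they are induced by $\Aut(W)$ whenever $\la v\ra\in\cO$.

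It follows that $\la y\ra\in\cO$ for every singular $y\notin J^\perp$. These vectors and $J$ span $\cS$. Hence, if $x\in J^\perp$ is singular and non-zero, then $b(x,y)\ne0$ for one of them. A Siegel transformation centered at $y$ now moves $\ell_0$ to $\la x\ra$.
\end{proof}

\section{Construction B for lattices with roots}\label{S:B}
\subsection{The constructions}
We recall the definitions from \cite[Section 4]{LS}. Realize $A_{p-1}$ with roots $v_i-v_j$ ($i\neq j$ in $\Z_p$), where the $v_i$ are orthonormal. Take the base $\{v_i-v_{i+1}\mid 1\le i<p\}$ and let $\lambda_1$ be the first fundamental weight. Let $R=A_{p-1}^t$, with the resulting base $\Delta$. For $e\in\Z_p^t$, put $\lambda_e=(e_1\lambda_1,\dots,e_t\lambda_1)$, which is defined modulo $R$. Let $g_{\Delta,e}$ be the element of the Weyl group that acts on the $i$-th summand by $v_j\mapsto v_{j+e_i}$. Define $\chi_\Delta\in\Q\otimes R$ by $(\chi_\Delta|\alpha)=1/p$ for all $\alpha\in\Delta$. Then
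\begin{equation}\label{E:chi}
g_{\Delta,e}\chi_\Delta\equiv\chi_\Delta-\lambda_e\pmod R .
\end{equation}
The vector $p\chi_\Delta$ lies in $R$ if $p$ is odd, and it is $\lambda_{(1,\dots,1)}$ if $p=2$. For a code $C\subset\Z_p^t$, put
\[
L_A(C)=\bigcup_{c\in C}(\lambda_c+R),\qquad L_B(C)=\{x\in L_A(C)\mid (x|\chi_\Delta)\in\Z\}.
\]
A pair is \emph{of type B} if it is isomorphic to $(L_B(C),g_{\Delta,e})$, where $L_A(C)$ is even and $e\in C^\perp$ has no zero entry.

\begin{lemma}\label{L:normal}
Let $N=L_A(C)$ be even, and let $\psi:N\to\Z_p$ be a homomorphism that vanishes on no root of $R$. Then $\psi=p(\chi_\Delta|\cdot)$ for a suitable base $\Delta$ of $R$, so that $\ker\psi=L_B(C)$.

Suppose also that $\psi$ is invariant under a fixed-point free isometry $g$ of $N$ of order $p$ preserving each summand of $R$. Then $g=g_{\Delta,e}$, where $e\in C^\perp$ has no zero entry.
\end{lemma}
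\begin{proof}
On each summand, $\psi(v_i-v_j)=x_i-x_j$ with distinct $x_i\in\Z_p$. After reordering the $v_i$, we have $\psi=1$ on $\Delta$. Then $\psi-p(\chi_\Delta|\cdot)$ vanishes on $R$, so it equals $p(\lambda_d|\cdot)$ for some $d\in\Z_p^t$. By \eqref{E:chi}, the base $g_{\Delta,-d}\Delta$ has the required property.

The roots of a summand with $\psi=1$ form its extended Dynkin diagram, and $g$ must rotate this diagram non-trivially. Hence $g=g_{\Delta,e}$ with all $e_i\neq0$. The invariance of $\psi$ and \eqref{E:chi} give $\lambda_e\in N^*$, that is, $e\in C^\perp$.
\end{proof}

\subsection{Counting roots}
In this subsection, $N$ is an even lattice of rank $t(p-1)$ with a fixed-point free isometry $g$ of prime order $p$.

\begin{lemma}\label{L:roots}
Let $p$ be odd. Each irreducible component of $N(2)$ is $g$-stable. It is of type $A_{p-1}$, or $p=3$ and it is of type $D_4$, $E_6$ or $E_8$, or $p=5$ and it is of type $E_8$. In particular, $p(p-1)$ divides $|N(2)|$, and the $g$-orbit of a root spans a lattice of type $A_{p-1}$.
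\end{lemma}
\begin{proof}
If $g$ moved a component, the sum of the orbit of one of its roots would be a non-zero fixed vector. An isometry of $A_n$ of odd order is a permutation, and it is fixed-point free only if it is an $(n+1)$-cycle. A signed permutation of odd order has a fixed vector, which excludes $D_n$ for $n\ge5$. For the other types, $p-1$ must divide the rank and $p$ must divide the order of the isometry group. This gives the list. For the last assertion, apply the list to the span of the orbit, which is a root lattice of rank $p-1$.
\end{proof}

\begin{lemma}\label{L:count}
Let $\psi:N\to\Z_p$ be a $g$-invariant homomorphism, and let $n_i$ be the number of roots with $\psi=i$. Then $n_1=\dots=n_{p-1}$ and
\[
n_1-n_0\le pt.
\]
Equality holds if and only if $N$ contains a sublattice $A_{p-1}^t$ with $g$-stable summands such that $\psi$ vanishes on none of its roots.
\end{lemma}
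\begin{proof}
Suppose that $\alpha$ is a root with $\psi(\alpha)\ne0$, and let $A\cong A_{p-1}$ be spanned by its orbit. Then $\psi$ induces an isomorphism $A/(g-1)A\to\Z_p$. On the roots of $A$ it takes each non-zero value $p$ times and never vanishes.

Let $w\in O(N)$ be the element of the Weyl group of $A$ that agrees with $g$ on $A$. For a root $\beta$ of $N$ with orthogonal projection $\beta'\in A^*$, we have
\[
\psi(w\beta)-\psi(\beta)=\psi((g-1)\beta').
\]
Since $(g-1)A^*=A$, the right side depends only on $\beta'+A$ and vanishes only if $\beta'\in A$. If $\beta'\in A$, then $\beta\in A$ or $\beta\perp A$, because $\beta'$ has norm at most $2$. Now $w$ acts trivially on $A^*/A$. So all other roots fall into $w$-orbits on which $\psi$ takes each value once.

Therefore, for $i\neq0$, the number $n_i-n_0$ decreases by exactly $p$ when $N$ is replaced by $N\cap A^\perp$. Repeat this step until $\psi$ vanishes on all the remaining roots. If there are $t'$ steps and $n'$ remaining roots, then $n_i-n_0=pt'-n'$. This is at most $pt$, with equality if and only if $t'=t$. Finally, if a sublattice as in the statement is given, we can use its summands in the successive steps.
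\end{proof}

\subsection{Frames and triality}
\begin{definition}\label{D:frame}
A \emph{frame} consists of an even lattice $N$, a base $\Delta$ of a sublattice $R\cong A_{p-1}^t$ with $t\geq1$, and $e\in(\Z_p^\times)^t$ with $\lambda_e\in N^*$. The sublattice need not have full rank. For $u,h\in\frac1pN^*$ orthogonal to $R$, put
\[
N_u=\{x\in N\mid(x|\chi_\Delta+u)\in\Z\},\qquad B(u,h)=\bigl(N_u,\ g_{\Delta,e},\ e^{2\pi\sqrt{-1}(h|\cdot)}\bigr).
\]
\end{definition}

The next lemma is the triality of \cite{FLM} and \cite[Section 6.2]{LS}, in a form that allows fixed points.

\begin{lemma}\label{L:tri}
Given a frame, put $F=\sigma_{\chi_\Delta}$. There are $G,\zeta\in\Aut(V_N)$, fixing $\h\cap R^\perp$ and all $e^\alpha$ with $\alpha\perp R$, such that $G$ preserves $\h$ and induces $g_{\Delta,e}$, the group $\la F,G\ra$ is isomorphic to $\Z_p^2$, and
\[
\zeta G\zeta^{-1}=F,\qquad \zeta F\zeta^{-1}=G^{-1}.
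\]
\end{lemma}
\begin{proof}
The Lie algebra $(V_R)_1$ integrates to an action of $\mathrm{SL}_p(\C)^t$ on $V_N$, which fixes $\h\cap R^\perp$ and the $e^\alpha$ with $\alpha\perp R$. The automorphism $F$ comes from a diagonal element of this group. Let the components of $G$ be the permutation matrices of $g_{\Delta,e}$, multiplied by $\sqrt{-1}$ if $p=2$. In each factor, $F^p=G^p=(-1)^{p-1}$ and the commutator of $G$ and $F$ is a primitive $p$-th root of unity. These relations determine a pair of $p\times p$ matrices up to conjugation. The pair $(G^{-1},F)$ satisfies the same relations as $(F,G)$, which gives $\zeta$.

By \eqref{E:chi}, the commutator acts on $V_N$ as $\sigma_{-\lambda_e}=1$. For $p=2$ it equals $F^2$ and $G^2$. So $F$ and $G$ commute and have order $p$ on $V_N$.
\end{proof}

We return to the notation of Section \ref{S:orbit}, and put
\[
\cQ(L,g)=\bigl\{\lambda+L\in\D(L)^g\ \big|\ |(\lambda+L)(2)|=|L(2)|+pt\bigr\}.
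\]

\begin{proposition}\label{P:B}
Let $\lambda+L\in\D(L)^g$ be non-zero. The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item some $V_{\lambda+L}(i)$ generates a member of $\cO$;
\item $\lambda+L\in\cQ(L,g)$;
\item $(L,g)$ is of type B with $L_A(C)=L+\Z\lambda$;
\item every $V_{\lambda+L}(i)$ generates a member of $\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{E:dim}, (1) implies (2). Assume (2). The lattice $N=L+\Z\lambda$ is even, since $\lambda+L$ contains a root. Let $\psi:N\to\Z_p$ have kernel $L$ and $\psi(\lambda)=1$. Equality holds in Lemma \ref{L:count}, so Lemma \ref{L:normal} gives (3).

Assume (3), and apply Lemma \ref{L:tri} to $N=L_A(C)$. By Lemma \ref{L:split}, we may take $\hat g$ to be the restriction of $G$ to $V_L=V_N^F$. Then $\zeta$ preserves $W$ and maps $V_L$ to $V_N^G$. Hence the preimage of $N/L$ in $J^\perp$ contains a member of $\cO$ other than $\ell_0$. Now Lemma \ref{L:trans} gives (4), and (4) implies (1).
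\end{proof}

\section{Case (I): all conjugates of $V_L(1)$ are of untwisted type}

\begin{proposition}\label{P:I}
Assume that $p$ is odd and that Case (I) holds. Then $\cO$ is the set of all lines in an isotropic subgroup $\Pi\cong\Z_p^d$, and
\begin{equation}\label{E:index}
|\cO|=\frac{p^d-1}{p-1}=1+\frac{p}{p-1}|\cQ(L,g)|.
\end{equation}
We have $d\le3$ if $p\le5$, and $d\le2$ if $p\ge7$.
\end{proposition}
\begin{proof}
By transitivity, any two members of $\cO$ are orthogonal. By Lemma \ref{L:trans}, their union $\Pi$ is a subgroup. By Proposition \ref{P:B}, $\Pi/\ell_0=\cQ(L,g)\cup\{0\}$, which proves \eqref{E:index}.

Let $N$ be the even overlattice of $L$ with $N/L=\Pi/\ell_0$. Then
\[
|N(2)|=p^{d-1}|L(2)|+(p^{d-1}-1)pt\ \ge\ (p^{d-1}-1)pt .
\]
The number of roots of an irreducible root system is its rank times its Coxeter number. By Lemma \ref{L:roots}, $|N(2)|\le30m$, and $|N(2)|\le pm$ if $p\geq7$. So $p^{d-1}$ is at most $21$ for $p=3$, at most $25$ for $p=5$, and at most $p$ for $p\ge7$.
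\end{proof}

\begin{remark}
The value $d=3$ occurs. Take $L=(1-g)E_6^*\subset E_6$ for $p=3$, and $L=(1-g)E_8\subset E_8$ for $p=5$. These sublattices are rootless and have index $p^2$. By Lemma \ref{L:count}, each non-zero coset has at most $pt$ roots. Since $72=8\cdot9$ and $240=24\cdot10$, all these cosets lie in $\cQ(L,g)$. Both pairs are in Case (I) by Proposition \ref{P:nec} below.
\end{remark}

\section{Case (II): some conjugate of $V_L(1)$ is of twisted type}
We use two results of Lam and Shimakura.
\begin{enumerate}[(L1)]
\item If $L$ is rootless, then Case (II) holds if and only if $(L,g)$ is a Leech pair \cite[Main Corollary 2]{LS}.
\item Let $C$ be a self-orthogonal code such that $L_B(C)$ is rootless and $(p,t,\dim C)$ is $(3,6,1)$, $(3,9,3)$, $(5,4,1)$, $(5,5,2)$ or $(7,3,1)$. Up to a signed permutation of the coordinates, $C$ is the corresponding code in the Introduction, and $L_B(C)$ is $\Lambda_{3B}$, $\Lambda_{3C}$, $\Lambda_{5B}$, $\Lambda_{5C}$ or $\Lambda_{7B}$ \cite[Section 4.5]{LS}.
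\end{enumerate}
A signed permutation carrying a code $C$ to $C'$ is induced by an automorphism of the Dynkin diagram of $\Delta$. It therefore gives an isometry $L_A(C)\to L_A(C')$ that carries $L_B(C)$ to $L_B(C')$.

In the rest of this section $p$ is odd.

\subsection{Necessary conditions}
\begin{proposition}\label{P:nec}
If Case (II) holds, then $(L,g)$ appears in Table \ref{T}.
\end{proposition}
\begin{proof}
Some twisted module contains a conjugate of $J$, and hence a non-zero vector of weight one. By (M2), $k=p-t(p^2-1)/24$ is a non-negative integer. Let $a$ be the coefficient of $x^k$ in $\prod_{n>0}(1-x^n)^{-t}$. Since $k<p$, (M2) and \eqref{E:dim} give
\begin{equation}\label{E:star}
t+\frac{|L(2)|}{p}=p^sa .
\end{equation}
The possibilities are as follows.
\[
\begin{array}{c|ccc|ccccc|ccc|cc|c|c|c|c}
p&3&3&3&5&5&5&5&5&7&7&7&11&11&13&17&19&23\\
t&3&6&9&1&2&3&4&5&1&2&3&1&2&1&1&1&1\\
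k&2&1&0&4&3&2&1&0&5&3&1&6&1&6&5&4&1\\
a&9&6&1&5&10&9&4&1&7&10&3&11&2&11&7&5&1
\end{array}
\]
By Lemma \ref{L:roots} and \eqref{E:star}, $a\equiv t\pmod{p-1}$. This excludes $(p,t)=(5,3)$, $(7,2)$, $(13,1)$, $(17,1)$ and $(19,1)$, and leaves the twelve rows of Table \ref{T}. In each of these rows $a/t$ is an integral power of $p$. So
\begin{equation}\label{E:j}
|L(2)|=pt(p^j-1),\qquad p^j=p^sa/t
\end{equation}
for an integer $j\ge0$. We have $0\le 2s\le t$, and $2s=t$ is possible only if $8$ divides $m$, because $L$ is then unimodular. This leaves exactly the values of $j$ in Table \ref{T}. Note that $(p,t,j)$ determines $\det L=p^{t-2s}$. For $j=0$, the assertion is (L1).

Let $j=2$. Then $|L(2)|=12m\le216$ if $p=3$, and $|L(2)|=30m$ if $p=5$. The Coxeter numbers of $A_{p-1},D_4,E_6,E_8$ are $p,6,12,30$, and $E_8$ has $240$ roots. By Lemma \ref{L:roots}, the root system is $E_6^{t/3}$ or $E_8^{t/2}$, respectively. The determinant now identifies $L$. This argument uses only the number of roots and the determinant.

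Let $j=1$, so that $|L(2)|=pm$. We claim that every component of $L(2)$ is of type $A_{p-1}$. For $p\ge5$ this follows from Lemma \ref{L:roots}, since $pm\le100$ when $p=5$. For $p=3$, the space $\D(L)$ has dimension at least $3$, so it has a non-zero singular vector $\lambda+L$. This vector lies in $\cQ(L,g)$ by Propositions \ref{P:quadric} and \ref{P:B}. The lattice $N=L+\Z\lambda$ has $24t$ roots, so its root system is $E_6^{t/3}$ by the previous paragraph. Equality holds in Lemma \ref{L:count} for $N\to N/L$. By the criterion for equality, it also holds on each component $E_6$. There $n_1-n_0=9$ and $2n_1+n_0=72$, so $n_0=18$. As $D_4$ has $24$ roots, the claim follows.

Hence $L(2)$ is of type $A_{p-1}^t$. So $L=L_A(C)$, where $\dim C=s$ and $L_B(C)$ is rootless. Either $C=0$ or (L2) applies, and $L$ is the lattice in Table \ref{T}.
\end{proof}

\begin{remark}
For $L=A_4$, $A_6$ and $A_{10}$, equation \eqref{E:star} says that the integers $4$, $5$ and $6$ have $5$, $7$ and $11$ partitions.
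\end{remark}

\subsection{Existence of extra automorphisms}
\begin{proposition}\label{P:suf}
Case (II) holds for every pair in Table \ref{T}.
\end{proposition}
\begin{proof}
For $j=0$ this is (L1).

Let $j=1$, so that $L=L_A(C)$ and $L(2)=R(2)$. By Lemma \ref{L:roots}, $g$ acts as a $p$-cycle on each summand of $R$. In particular, $(1-g)L^*\subset L$. The corresponding permutation matrices give an element of $\mathrm{SL}_p(\C)^t$ whose action on $V_L$ is conjugate to $\hat g$, by Lemma \ref{L:split}. Comparing eigenvalues, we see that this element is also conjugate to $\sigma_{\chi_\Delta}$. So we may identify $W\subset V_L$ with $V_{L_0}\subset V_L$, where $L_0=L_B(C)$ is rootless.

Since $\varepsilon\in\frac1p\Z$, there is a singular simple current $J'$ of twisted type. All values of $q$ lie in $\frac1p\Z/\Z$ and $b$ is non-degenerate, so $J'$ has order $p$. It defines an even overlattice $L'$ of $L_0$ of index $p$. By (M2) and \eqref{E:j}, each non-zero coset in $L'/L_0$ has $p^sa=pt$ roots. Thus $|L'(2)|=pm$.

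The map $L'\to L'/L_0\cong\Z_p$ vanishes on no root. On a component of $L'(2)$ it is given by a weight $x$, and the affine Weyl group moves $x/p$ into the interior of the fundamental alcove. This forces the height of the highest root to be less than $p$, so the Coxeter number is at most $p$. Since $|L'(2)|=pm$, the root system has full rank and all its Coxeter numbers equal $p$. As $p$ is odd, it is $A_{p-1}^t$.

By Lemma \ref{L:normal}, $(L',L_0)\cong(L_A(C'),L_B(C'))$ for some code $C'$, and $\dim C'=\dim C$ by comparison of determinants. The two codes are zero, or they are equivalent by (L2). Hence an isometry of $L_0$ carries $L$ to $L'$. By (S2), $\la J'\ra\in\cO$.

Now consider an entry with $j=2$. On it, a fixed-point free isometry of order $p$ is unique up to conjugacy. Indeed, it lies in the Weyl group, and the Weyl groups of $E_6$ and $E_8$ have a single fixed-point free class of order $3$ and $5$, respectively \cite{Ca}. So it is enough to treat one isometry.

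Let $(L,g)$, with $L=L_A(C)$, be the entry with $j=1$ in the same row. The space $\D(L)$ has a non-zero singular vector $\lambda+L$. For $p=3$ this holds because its dimension is at least $3$, and for $p=5$ we can use the words $(1,2)$ and $(1,0,2,0)$. Since Case (II) holds for $L$, we have $\lambda+L\in\cQ(L,g)$. So $N=L+\Z\lambda$ has the number of roots and the determinant of the entry with $j=2$, and hence it is that entry. By Lemma \ref{L:tri}, an automorphism of $V_N$ carries $V_N^{\hat g}$ to $V_L$.

We next find an isometry of $L$ that does not preserve $N$. If $C=0$, then $N/L$ is spanned by a word with no zero entry, and we can negate the first summand of $L$. Otherwise the components of $N(2)$ divide the $t$ coordinates into at least two blocks, of size $3$ if $p=3$ and of size $2$ if $p=5$. For $p=3$, the code $C$ is invariant under the $2$-transitive group $S_6$ or $\mathrm{AGL}_2(3)$, which preserves no such partition. For $p=5$, the set $\{1,2\}$ is not a block, because $(1,\pm2,0,0)$ is not orthogonal to $(1,1,2,2)$. So the transposition $(1\,2)$ preserves $C$ and moves the partition.

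Thus $V_N^{\hat g}$ has an extra automorphism. The form $\D(N)$ is anisotropic, so $\cQ(N,g)$ is empty, and Case (II) must hold.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
By Propositions \ref{P:B}, \ref{P:nec} and \ref{P:suf}, extra automorphisms exist if and only if $(L,g)$ is of type B or appears in Table \ref{T}. By Propositions \ref{P:quadric} and \ref{P:B}, a pair in the table is of type B if and only if $\D(L)$ has a non-zero singular vector. In each row, every lattice has index $p$ in the next one, and the last lattice has an anisotropic discriminant form. (For $E_6^2$ and $\Lambda_{11A}$, a singular vector would give an even unimodular lattice of rank $12$ or $20$. In the other rows the last determinant is $1$ or $p$.) The twelve last entries are the lattices in (ii)--(vi). This proves (1).

For pairs outside the table, (2) is Proposition \ref{P:I}. For pairs in the table, $|\cO|$ is the number of singular lines in $\D(L)\perp H$. This number is $(p^{2n}-1)/(p-1)$ in dimension $2n+1$, and $(p^n\mp1)(p^{n-1}\pm1)/(p-1)$ in dimension $2n$ and type $\pm$. The dimension is $t-2s+2$, and the anisotropic kernel is the discriminant form of the last lattice in the row. This gives the numbers in Table \ref{T}.
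\end{proof}

\section{Automorphisms of prime order with fixed points}
Let $\sigma\in\Aut(V_L)$ have prime order $p$ and be in normal position, with triple $(L,g,\eta)$. We allow $p=2$. Put $W=V_L^\sigma$. If $g=1$, then $W=V_{\ker\eta}$, and Main Theorem \ref{MT2} follows from (S1) and (S2). From now on $g\ne1$.

\subsection{Reduction to the core}
Put $K=L_g$ and $\ft=\h^g$. The commutant of $\ft$ in $V_L$ is $V_K$, and its commutant in $W$ is $X=V_K^\sigma\cong V_K^{\hat g}$. We use the notation $\cS$, $J$, $\ell_0$, $\cO$ of Section \ref{S:orbit} for $X$. Decomposition under the Heisenberg VOA of $\ft$ gives
\begin{equation}\label{E:dec}
V_L(i)=\bigoplus_{\mu\in P}M(1,\mu)\otimes(\phi(\mu)+iJ),
\end{equation}
where $M(1,\mu)$ is the Fock module of momentum $\mu$ and $\phi:P\to J^\perp$ is a homomorphism. If $\mu+\nu\in L$ with $\nu\in K^*$, then $\phi(\mu)$ is an eigenspace in $V_{\nu+K}$. Put $\Phi=\phi(P)$ and $L_0=\ker\phi=\ker\eta$. It follows from the definitions that
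\begin{equation}\label{E:Phi}
J\in\Phi\iff\eta\ne1,\qquad V_{\lambda+K}(i)\perp\Phi\iff\lambda\in L^* .
\end{equation}
By \eqref{E:dec}, $W$ and $V_L$ are simple current extensions of $V_{L_0}\otimes X$. Call a pair $(r,\tau)\in O(P)\times\Aut(X)$ \emph{compatible} if $\phi r=\tau\phi$.

\begin{proposition}\label{P:red}
The VOA $W$ has an extra automorphism if and only if there is a compatible pair $(r,\tau)$ with $\tau\ell_0\ne\ell_0$. Every compatible pair satisfies $\tau\ell_0\perp\Phi$.
\end{proposition}
\begin{proof}
Let $\theta$ be an extra automorphism. Inner automorphisms of $W$ are not extra, so we may assume that $\theta$ preserves $\ft$. It then preserves $X$ and the commutant $V_{L_0}$ of $X$. By \eqref{E:dec}, its restrictions to $\ft$ and $X$ form a compatible pair $(r,\tau)$. Suppose that $\tau\ell_0=\ell_0$. By (S1), the restriction of $\theta$ to $V_{L_0}\otimes X$ extends to $V_L$. The extension preserves $W$, and on $W$ it differs from $\theta$ by a character of $P/L_0$. Such a character acts as an inner automorphism, so $\theta$ is not extra, a contradiction.

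Conversely, let $(r,\tau)$ be compatible, and lift $r$ to $\hat r\in\Aut(V_{L_0})$. By (S1), $\hat r\otimes\tau$ extends to $W$. If it extends further to $V_L$, the extension preserves the commutant $V_K$ of $\ft$, and so $\tau\ell_0=\ell_0$. The last assertion holds because $\ell_0\perp\Phi$ and $\tau\Phi=\Phi$.
\end{proof}

\subsection{The case $\eta=1$}
\begin{proposition}\label{P:ii}
Let $\eta=1$. There is a compatible pair with $\ell_0\ne\tau\ell_0\subset J^\perp$ if and only if condition (ii) of Main Theorem \ref{MT2} holds.
\end{proposition}
\begin{proof}
Necessity follows from Propositions \ref{P:B} and \ref{P:red} and \eqref{E:Phi}.

Assume (ii), and let $\Pi$ be the preimage of $L_A(C)/K$ in $J^\perp$. Then $\Pi\cong\Z_p^2$ is isotropic and orthogonal to $\Phi$, and all its lines lie in $\cO$. Since $J\notin\Phi$, there is a line $\ell\ne\ell_0$ in $\Pi$ that contains $\Pi\cap\Phi$. Then $J\notin\Phi+\ell$. Choose $\kappa:\ell^\perp/\ell\to\ell$ that vanishes on $\Phi$ but not on $J$. Lemma \ref{L:trans} gives $\tau\in\Aut(X)$ that fixes $\Phi$ pointwise and moves $\ell_0$ inside $\Pi$. The pair $(1,\tau)$ is compatible.
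\end{proof}

By (L1), $\tau\ell_0$ can be of twisted type only if the core is a Leech pair. The groups $\Aut(X)$ for these pairs are known (see \cite{Sh04,CLS,Ko}), but we need little about them. The last step of the next proof is a form of the $\sigma$-involution of a parafermion algebra (cf.\ \cite{LY}).

\begin{lemma}\label{L:refl}
Let $(K,g)$ be a Leech pair and let $\Gamma$ be the image of $\Aut(X)$ in $O(\cS)$. For the class $-2A$ we have $\Gamma=\Omega_{10}^+(2)$. For the other classes, every hyperbolic plane $H\subset\cS$ contains a non-singular vector whose reflection lies in $\Gamma$.
\end{lemma}
\begin{proof}
For $2A$ and $-2A$, the group $\Gamma$ is the full orthogonal group $O_{10}^+(2)$ and $\Omega_{10}^+(2)$, respectively \cite[Section 4]{Sh04}. Let $p$ be odd. The Siegel transformations generate the kernel $\Omega(\cS)$ of the determinant and the spinor norm \cite[Chapter 11]{Ta}. So $\Omega(\cS)\subset\Gamma$ by Proposition \ref{P:quadric}. The reflections in vectors of $H$ take both spinor norms, so it suffices to find an element of $\Gamma$ of determinant $-1$.

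By Lemma \ref{L:split} (2), the isometry $-1$ of $K$ has a lift that commutes with $\hat g$. This lift fixes $J$ and acts as $-1$ on $J^\perp/\ell_0$. Its determinant is $-1$ if $\dim\D(K)$ is odd.

The remaining classes are $3B$, $5B$ and $11A$, for which $\varepsilon=1-1/p$. Let $T\in\cS$ have conformal weight $1-1/p$. Let $\beta$ be a vector of norm $2/p$, and put $M=p\Z\beta$. Let $Z$ be the extension of $V_M\otimes X$ by the isotropic line $\la(\beta+M,T)\ra$. The Lie algebra $Z_1$ is reductive \cite{DM}. Since $X_1=0$, the subalgebra $\C\beta$ is its own centralizer, and $\beta$ is a root. Thus $Z_1\cong\mathfrak{sl}_2$, and some inner automorphism of $Z$ negates $\beta$. It restricts to $\tau\in\Aut(X)$ with $\tau T=-T$.

For $x\in T^\perp$, the $V_M\otimes X$-modules $(i\beta+M,x+iT)$, $i\in\Z_p$, are the constituents of an irreducible $Z$-module. Inner automorphisms fix its isomorphism class, so $\tau x=x$. Hence $\tau$ acts as the reflection in $T$.
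\end{proof}

\begin{proposition}\label{P:iv}
Let $\eta=1$ and let $(K,g)$ be a Leech pair. Then $W$ has an extra automorphism if and only if condition (iv) of Main Theorem \ref{MT2} holds.
\end{proposition}
\begin{proof}
We have $J\in\Phi^\perp$ and $J\notin\Phi=\Phi^{\perp\perp}$. So $\Phi^\perp$ contains a hyperbolic plane $H$ through $J$. The reflection in a non-singular vector of $H$ fixes $\Phi$ pointwise and interchanges the two singular lines of $H$. Lemma \ref{L:refl} and Proposition \ref{P:red}, with $r=1$, settle all classes but $-2A$.

Let the class be $-2A$. The lattice $L$ projects onto $K^*$ if and only if $\Phi=H^\perp$. Suppose first that $\Phi\ne H^\perp$, and choose a non-zero $w\in(\Phi+H)^\perp$. If $w$ is non-singular, take the product of the reflections in $w$ and in the non-singular vector of $H$. If $w$ is singular, take \eqref{E:Siegel}, with $v$ the non-zero singular vector of $H$ other than $J$. In both cases we get an element of $\Omega_{10}^+(2)$ that fixes $\Phi$ pointwise and moves $\ell_0$.

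Suppose now that $\Phi=H^\perp\cong P/L^g$. A pair $(r,\tau)$ is compatible if and only if $r$ preserves $L^g$ and $\tau$ acts on $H^\perp$ as $r$ does. Such a $\tau$ moves $\ell_0$ if and only if it acts on $H$ as the reflection. The resulting isometry of $\cS$ lies in $\Omega_{10}^+(2)$ if and only if $r$ acts on $H^\perp$ by an element outside $\Omega_8^+(2)$.
\end{proof}

\subsection{The case $\eta\neq1$}
Consider a frame and vectors $u,h$ as in Definition \ref{D:frame}, and use the notation of Lemma \ref{L:tri}. The automorphisms $F\sigma_u$ and $G\sigma_h$ of $V_N$ generate a group $\Z_p^2$. We have $V_N^{F\sigma_u}=V_{N_u}$, and the action of $G\sigma_h$ on it is described by $B(u,h)$. Moreover, $\zeta$ gives an isomorphism
\begin{equation}\label{E:dual}
\bigl(V_N^{G\sigma_h},\la F\sigma_u\ra\bigr)\cong\bigl(V_N^{F\sigma_h},\la G\sigma_{-u}\ra\bigr),
\end{equation}
and the right side is described by $B(h,-u)$. The two triples have the same coinvariant lattice.

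\begin{proposition}\label{P:iii}
Let $\eta\ne1$. Then $W$ has an extra automorphism if and only if condition (iii) of Main Theorem \ref{MT2} holds.
\end{proposition}
\begin{proof}
Assume (iii). By Lemma \ref{L:split} and \eqref{E:dual}, we may take $V_L=V_N^{F\sigma_u}$, and there is an isomorphism $V_N^{F\sigma_u}\to V_N^{G\sigma_h}$ that preserves their intersection $W$. The $p^2$ eigenspaces of $\la F\sigma_u,G\sigma_h\ra$ are pairwise non-isomorphic $W$-modules \cite{DM97}. So the restriction of this isomorphism to $W$ is extra.

Conversely, let $(r,\tau)$ be compatible with $\tau\ell_0\ne\ell_0$. Since $J\in\Phi$, we have $\tau J\perp J$. So $\tau J=V_{\lambda+K}(i)$ for some $\lambda\in L^*\setminus K$. Put $N=L+\Z\lambda$. By Proposition \ref{P:B}, $N_g=K+\Z\lambda=L_A(C)$, $K=L_B(C)$ and $g=g_{\Delta,e}$.

Let $\psi:N\to\Z_p$ have kernel $L$ and value $1$ on $\Delta$. It agrees with $p(\chi_\Delta|\cdot)$ on the primitive sublattice $N_g$. Hence $\psi=p(\chi_\Delta+u|\cdot)$ for some $u\perp R$. Since $\psi$ is $g$-invariant, \eqref{E:chi} gives $\lambda_e\in N^*$. Then $p\chi_\Delta\in N^*$, and so $u\in\frac1pN^*$. Thus we have a frame with $L=N_u$.

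Put $\Pi=\ell_0+\tau\ell_0$. The VOA $V_N$ is the extension of $V_{L_0}\otimes X$ by the isotropic group
\[
\{(\mu+L_0,\phi(\mu)+x)\mid\mu\in P,\ x\in\Pi\},
\]
so it is graded by $\Pi$. Let $\tilde\sigma\in\Aut(V_N)$ be the character of $\Pi$ that extends $\sigma$ and is trivial on $\tau\ell_0$. It induces $g$ on $\h$, so it differs from $G$ by some $\sigma_y$. After conjugation by $\sigma_x$ for a suitable $x\in\C\otimes K$, we have $\tilde\sigma=G\sigma_h$ with $h\in\ft$. Since $\tilde\sigma^p=G^p=1$, we get $h\in\frac1pN^*$.

By (S1), $\hat r\otimes\tau$ extends to an isomorphism $V_L\to V_N^{\tilde\sigma}$ that preserves $W$. By \eqref{E:dual} and Lemma \ref{L:split}, the triple of $\sigma$ is equivalent to both $B(u,h)$ and $B(h,-u)$.
\end{proof}

Main Theorem \ref{MT2} now follows from (L1) and Propositions \ref{P:red}, \ref{P:ii}, \ref{P:iv} and \ref{P:iii}.

\begin{remark}
Condition (iii) occurs for every $p$. Let $M\neq0$ be an even lattice and let $v\in\frac1pM^*\setminus M^*$. Take $N=A_{p-1}\perp M\perp M$, $u=(0,v,0)$ and $h=(0,0,v)$. The isometry $(z,x,y)\mapsto(z,-y,x)$ carries $B(u,h)$ to $B(h,-u)$.

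The proviso in (iv) cannot be omitted. Glue two copies of the Barnes--Wall lattice $\Lambda_{-2A}$ to an even unimodular lattice of rank $32$, and let $g=(-1,1)$. The group $O(\Lambda_{-2A})$ acts on the discriminant form through $\Omega_8^+(2)$. So the orbifold by a standard lift of $g$ has no extra automorphisms.
\end{remark}

\section{Automorphisms of arbitrary order}
We say that an isotropic subgroup $I\subset\cS(W)$ is \emph{of lattice type} if $W_I$ is isomorphic to a lattice VOA. Let $\cE$ be the set of isomorphism classes of pairs $(K,g)$ such that $K$ is rootless, $g$ is fixed-point free of some order $n>1$, and $X=V_K^{\hat g}$ has a subgroup $I'$ of lattice type that $b$ puts in perfect duality with $\la J\ra\cong\Z_n$. Here $J=V_K(1)$. Recall that a lift of a fixed-point free isometry has the same order as the isometry \cite[Section 2.3]{LS}.

\begin{proposition}
The set $\cE$ is finite.
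\end{proposition}
\begin{proof}
A generator of the character group of $I'$ acts on the lattice VOA $X_{I'}$ with no non-zero fixed vector of weight one. By Lemma \ref{L:split}, it is conjugate to a lift of a fixed-point free isometry. Hence it has order $n$ on the weight one space. In other words, $I'$ is generated by modules that contain vectors of weight one. A module $M\in I'$ lies in a $\hat g^i$-twisted module, where $b(J,M)=\pm i/n$. So $\la g\ra$ is generated by powers $g^i$ for which some $\hat g^i$-twisted module has a non-zero vector of weight one.

The weights of a $\hat g^i$-twisted module are at least $\frac14\sum\vartheta(1-\vartheta)$, summed over the eigenvalues $e^{2\pi\sqrt{-1}\vartheta}$ of $g^i$ with $0\le\vartheta<1$ \cite{DL}. Let $d>1$, and let $d_0$ be the product of the primes dividing $d$. A full set of primitive $d$-th roots of unity contributes
\[
\frac{\varphi(d)}{24}\Bigl(1-\frac{\mu(d_0)d_0}{d^2}\Bigr)\ \ge\ \frac56\cdot\frac{\varphi(d)}{24},
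\]
where $\varphi$ and $\mu$ are the Euler and M\"obius functions (cf.\ \cite[Section 4]{CL}). Therefore each of our generators has a coinvariant lattice of rank at most $28$. This bounds their orders, and hence $n$. Their coinvariant lattices span $\Q\otimes K$, so $\rank K\le28n$.

Let $Y$ be an irreducible $X$-submodule of $V_{\lambda+K}$, where $\lambda\in K^*$, and let $M$ generate $I'$. Tensoring $Y$ with $J$ multiplies its monodromy with $M$ by a primitive $n$-th root of unity. So the modules $V_K(i)\boxtimes Y$, $i\in\Z_n$, are pairwise non-isomorphic, and $V_{\lambda+K}$ is their direct sum. This grading shows that $V_{\lambda+K}$ is $\hat g$-stable. Hence $(1-g)K^*\subset K$, and $\det K\le\det(1-g)\le2^{\rank K}$. There are only finitely many even lattices of bounded rank and determinant, and each has finitely many isometries.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT3}]
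Put $W=V_L^\sigma$. Let $I,I'\subset\cS(W)$ be of lattice type, with $I/(I\cap I'^\perp)$ cyclic of order $n$. We prove by induction on $n$ that $W_I$ and $W_{I'}$ are joined by a chain as in the theorem. This applies in particular to $V_L$ and $V_L\circ\tau$.

Put $I_0=(I\cap I'^\perp)+(I'\cap I^\perp)$. The groups $I+I_0$ and $I'+I_0$ are isotropic, and they are of lattice type by (S2). After one inclusion at each end of the chain, we may therefore assume that $I$ and $I'$ contain $I_0$. Then $I/I_0$ and $I'/I_0$ are cyclic of order $n$ and in perfect duality. If $n=1$, then $I=I'$ and we are done.

Let $n>1$. Let $f\in\Aut(W_I)$ and $f'\in\Aut(W_{I'})$ generate the character groups of $I/I_0$ and $I'/I_0$. Both have the fixed-point subVOA $W_{I_0}$. Put them in normal position using the same Cartan subalgebra $\ft$ of $(W_{I_0})_1$, and let $(K,g)$ and $(K',g')$ be their cores.

Suppose that $|g|<n$. Then $f^{|g|}$ is a non-trivial automorphism of the form $\sigma_x$. Its fixed-point subVOA is a lattice VOA $W_{I_1}$ with $I_0\subset I_1\subsetneq I$, and the induction hypothesis applies to $I_1$ and $I'$. The case $|g'|<n$ is symmetric.

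Suppose finally that $|g|=|g'|=n$. Then $V_K$ and $V_{K'}$ are simple current extensions of the commutant $X$ of $\ft$ in $W_{I_0}$, graded by $I/I_0$ and $I'/I_0$ with all components non-zero. The value of $b$ on two simple currents is the class modulo $\Z$ of the exponents in a non-zero intertwining operator between them. Such an operator between irreducible modules is non-zero on every pair of non-zero vectors. So it remains non-zero on the subspaces annihilated by the non-negative modes of $\ft$. Hence the components of $V_K$ and $V_{K'}$ are also in perfect duality in $\cS(X)$. Thus $(K,g)\in\cE$, and we take the step from $W_I$ to $W_{I'}$ as the exceptional one.
\end{proof}

\begin{remark}
By (L1), the Leech pairs belong to $\cE$, and \cite{CL} gives members of composite order with $K=\Lambda$. We have not determined $\cE$. An analogue of Main Theorem \ref{MT2} for composite order would also require deciding which chains end at a pair isomorphic to $(V_L,\la\sigma\ra)$.
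\end{remark}

\begin{thebibliography}{DRX17}

\bibitem[BLS23]{BLS} K.~Betsumiya, C.H.~Lam and H.~Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge $24$, \emph{Comm. Math. Phys.} {\bf 399} (2023); arXiv:2203.15992.

\bibitem[BM55]{BM} A.~Borel and G.D.~Mostow, On semi-simple automorphisms of Lie algebras, \emph{Ann. of Math.} {\bf 61} (1955), 389--405.

\bibitem[CM]{CM} S.~Carnahan and M.~Miyamoto, Regularity of fixed-point vertex operator subalgebras; arXiv:1603.05645.

\bibitem[Ca72]{Ca} R.W.~Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} {\bf 25} (1972), 1--59.

\bibitem[CL]{CL} H.Y.~Chen and C.H.~Lam, Completely fixed point free isometry and cyclic orbifold of lattice vertex operator algebras; arXiv:2402.13621.

\bibitem[CLS18]{CLS} H.Y.~Chen, C.H.~Lam and H.~Shimakura, $\Z_3$-orbifold construction of the Moonshine vertex operator algebra and some maximal $3$-local subgroups of the Monster, \emph{Math. Z.} {\bf 288} (2018), 75--100.

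\bibitem[Do93]{Do} C.~Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[DL96]{DL} C.~Dong and J.~Lepowsky, The algebraic structure of relative twisted vertex operators, \emph{J. Pure Appl. Algebra} {\bf 110} (1996), 259--295.

\bibitem[DM97]{DM97} C.~Dong and G.~Mason, On quantum Galois theory, \emph{Duke Math. J.} {\bf 86} (1997), 305--321.

\bibitem[DM04]{DM} C.~Dong and G.~Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[DN99]{DN} C.~Dong and K.~Nagatomo, Automorphism groups and twisted modules for lattice vertex operator algebras, \emph{Contemp. Math.} {\bf 248} (1999), 117--133.

\bibitem[DRX17]{DRX} C.~Dong, L.~Ren and F.~Xu, On orbifold theory, \emph{Adv. Math.} {\bf 321} (2017), 1--30.

\bibitem[EMS20]{EMS} J.~van Ekeren, S.~M\"oller and N.~Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

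\bibitem[FLM88]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, Boston, 1988.

\bibitem[H\"o]{Ho} G.~H\"ohn, On the genus of the Moonshine module; arXiv:1708.05990.

\bibitem[HM22]{HM} G.~H\"ohn and S.~M\"oller, Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices, \emph{J. Lond. Math. Soc.} {\bf 106} (2022), 3162--3207.

\bibitem[Ko]{Ko} T.~Kondo, Automorphism groups of certain orbifold vertex operator algebras arising from coinvariant lattices associated with the Leech lattice; arXiv:2405.07643.

\bibitem[La20]{La} C.H.~Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, \emph{Lett. Math. Phys.} {\bf 110} (2020), 1081--1112.

\bibitem[LS]{LS} C.H.~Lam and H.~Shimakura, Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras; arXiv:2103.08085.

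\bibitem[LY]{LY} C.H.~Lam and H.~Yamada, Sigma involutions associated with parafermion vertex operator algebra $K(\mathfrak{sl}_2,k)$; arXiv:2012.10050.

\bibitem[Mi15]{Mi} M.~Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} {\bf 335} (2015), 1279--1286.

\bibitem[Sh04]{Sh04} H.~Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, \emph{J. Algebra} {\bf 280} (2004), 29--57.

\bibitem[Sh06]{Sh06} H.~Shimakura, The automorphism groups of the vertex operator algebras $V_L^+$: general case, \emph{Math. Z.} {\bf 252} (2006), 849--862.

\bibitem[Sh07]{Sh07} H.~Shimakura, Lifts of automorphisms of vertex operator algebras in simple current extensions, \emph{Math. Z.} {\bf 256} (2007), 491--508.

\bibitem[Ta92]{Ta} D.E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\bibitem[YY21]{YY} H.~Yamada and H.~Yamauchi, Simple current extensions of tensor products of vertex operator algebras, \emph{Int. Math. Res. Not.} (2021).

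\end{thebibliography}
\end{document}
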